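\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{items}{\begin{enumerate}[label=(\roman*)]}{\end{enumerate}}

\newcommand{\A}{{\mathscr A}}
\newcommand{\CC}{{\mathscr C}}
\newcommand{\LL}{{\mathscr L}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\DD}{{\mathfrak D}}
\newcommand{\MM}{{\overline{\mathfrak M}_{1,2}}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{On the compactification of moduli of elliptic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

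\begin{document}
\sloppy
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Behrend and Noohi \cite{BN} constructed moduli of non-commutative graded
algebras by geometric invariant theory. Behrend and Hwang \cite{BH} then
determined which quadratic regular algebras of dimension~3 are stable. The
main component of their moduli stack is a surface parametrizing Sklyanin
algebras, and it is not proper. Invariant theory compactifies it, but the
result depends on a truncation degree $q$, and \cite{BH} reports preliminary
evidence that the boundary grows with~$q$. Earlier, Smith \cite{Smith} had
suggested that the Sklyanin algebras might extend to a flat family over some
compactification of their parameter space. Flat limits were studied in low
degrees by De Laet \cite{DL} and Hwang \cite{Hwang}.

In this article we solve the compactification problem, for Sklyanin algebras
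and for all {\em elliptic algebras}. These are the graded algebras $A$ with a
regular central element $g$ such that $A/gA$ is the twisted coordinate ring of
an elliptic curve $E$, a translation by a point $P$, and a line bundle. They
include the coordinate rings of the generic non-commutative planes, quadrics
and del Pezzo surfaces. We prove three theorems.

The first is a stable reduction theorem. After a finite base change, an
elliptic algebra over a punctured curve has a canonical flat limit. The limit
is noetherian, and in it $E$ is replaced by a N\'eron polygon or a smooth curve.

The second computes the limit of the polarizations used in invariant theory. In any
finitely generated flat family over a complete curve, with elliptic generic
fibre, the degree of the $q$-th graded piece is asymptotic to $q^5$ times an
explicit multiple of the N\'eron--Tate height of $P$. This holds no matter how
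the degenerate fibres are chosen.

The third says exactly which families can be compactified. {\em A family of
elliptic algebras extends over a complete base, after a generically finite base
change, if and only if the pair $(E,P)$ depends on at most one parameter.}

For Sklyanin algebras $(E,P)$ depends on two parameters. So, although limits
exist along every curve, no compactification carries a flat family of finitely
generated graded algebras. This answers Smith's question in the negative. We
also prove that the number of boundary components of the $q$-th normalized
compactification tends to infinity, and we compute the asymptotics of the
ideals which have to be blown up (Theorem~\ref{boundary}). The compactification
of Abdelgadir, Okawa and Ueda \cite{AOU} is not affected, as it parametrizes
quadratic relations and not flat families of algebras.

Two ideas in the proof come from elsewhere. The normal form of
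Section~\ref{normal} is that of Rains \cite[Section~2]{Rains}, who showed that
the filtered deformations of a fixed algebra without negative derivations form
a closed substack of a weighted projective space. We prove the required
vanishing for twisted coordinate rings of polygons, which lets us apply his
argument while the curve degenerates. The obstruction in the third theorem is
the phenomenon of height jumping, see \cite{Hain}, \cite{BKK} and~\cite{BHJ}.
What is new is that graded algebras detect the height.

We work over the complex numbers. Varieties are irreducible and reduced.

\section{Degenerations of elliptic algebras}

We first set up notation and describe the degenerations of twisted coordinate
rings. Then we state the main theorems and prove the first of them.

\subsection{Elliptic algebras}

A {\bf family} over a variety $S$, or over a ring, is a graded algebra
$\A=\bigoplus_{n\geq0}\A_n$ with $\A_0=\OO_S$, such that every $\A_n$ is a
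vector bundle and $\A$ is generated in bounded degrees.

Fix an integer $e\geq1$. An {\bf extension} of a family $C$ over a ring $R$ is
a graded $R$-algebra $\A$ with a surjection $\A\to C$, whose kernel is generated
by a central non-zero divisor $g$ of degree~$e$. As an $R[g]$-module, $\A$ is
isomorphic to $C[g]$. Hence $\A$ is a family, and it remains an extension after
any base change. Over a variety, we ask for $g$ to exist only locally. An
extension over a field is a {\bf cone} if $\A\to C$ has a section as graded
algebras.

For a projective scheme $X$ with an automorphism $\sigma$ and a line bundle $L$,
the twisted coordinate ring is
$$B(X,\sigma,L)=\bigoplus_{n\geq0}\Gamma(X,L_n)\,,\qquad
L_n=L\otimes L^\sigma\otimes\ldots\otimes L^{\sigma^{n-1}}\,.$$

\begin{defn}
An {\bf elliptic algebra} of type $(d,e)$ over a field $K\supset\cc$ is an
extension of $B(E,\sigma,L)$. Here $E$ is an elliptic curve over $K$ with
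origin $O$, the automorphism $\sigma$ is translation by a point $P\in E(K)$,
and $L$ has degree $d\geq1$.
\end{defn}

General Sklyanin algebras have type $(3,3)$, see \cite{ATV}. Anticanonical
rings of non-commutative del Pezzo surfaces have $e=1$, see \cite{Rains}.

\begin{lem}\label{integral}
Let $R$ be a domain with fraction field $K$, let
$C=R\langle x_1,\ldots,x_r\rangle/(f_1,\ldots,f_m)$ be a family over $R$, and
let $A$ be an extension of $C\otimes K$. Choose homogeneous lifts
$\tilde x_i\in A$, and let $\A$ be the $R$-algebra generated by $g$ and the
$\tilde x_i$. If $f_j(\tilde x)\in g\A$ for all $j$, then $\A$ is an extension
of $C$ with generic fibre~$A$.
\end{lem}
\begin{proof}
The hypothesis gives a surjection $C\to\A/g\A$. Its composition with
$\A/g\A\to A/gA=C\otimes K$ is injective, so it is an isomorphism. By induction
on the degree, $g$ and the $\tilde x_i$ generate $A$ over~$K$.
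\end{proof}

\subsection{Degenerations of twisted coordinate rings}\label{standard}

Let $T$ be a smooth curve with function field $K$, and let $(E,\sigma,L)$ be as
above. Let $f:X\to T$ be the minimal regular model of $E$. The automorphism
$\sigma$ extends to $X$. After passing to a finite cover of $T$ and applying a
translation, we may assume that $L\cong\OO_E(dO)$, and that each singular fibre
is a N\'eron $n$-gon with $2d\mid n$. We number its components by $\zz/n$,
starting with the one which meets $O$.

We extend $L$ to a line bundle $\LL$ on $X$ which has degree~1 on $d$ equally
spaced components of each singular fibre, and degree~0 on the others. To see
that this is possible, recall that a vector $(a_i)$ of total degree zero is the
multidegree of a vertical divisor if and only if $\sum ia_i\equiv0\bmod n$. So
the components $i_0+\frac nd\zz$ can be used if and only if
$$d\,i_0+\tfrac12n(d-1)\equiv0\mod n\,.$$
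This congruence has exactly one solution modulo $n/d$. Thus $\LL$ exists, and
is unique up to a line bundle from $T$. We fix it, and call
$$\CC=\bigoplus_{n\geq0}f_\ast\LL_n$$
the {\bf standard family}. It commutes with further finite base change
$T'\to T$. Indeed, the new minimal model resolves the normal surface
$X\times_TT'$, and subdivides each polygon evenly.

For $n>0$, the bundle $\LL_n$ has non-negative degree on every component of a
fibre, and positive total degree. So its $H^1$ vanishes on all fibres. Hence
$\CC_n$ is a vector bundle of rank $dn$, and the fibres of $\CC$ are the twisted
coordinate rings of the fibres of $X$.

Choose $k>0$ such that $\sigma^k$ preserves all fibre components. The
components on which $\LL_k$ has degree zero form a $\sigma$-invariant union of
chains of $(-2)$-curves. We contract them to rational double points, and get
$\overline X\to T$. Its fibres are smooth curves or N\'eron polygons. Both
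$\sigma$ and $\LL$ descend to $\overline X$, and $\CC$ is unchanged. Now
$\LL_k$ is relatively ample, and $\LL_n$ is the product of
$\LL_k^{\lfloor n/k\rfloor}$ with a relatively nef bundle.

By Fujita vanishing over a noetherian base \cite[Theorem~1.5]{Keeler}, $\LL$ is
therefore $\sigma$-ample over each affine open subset of $T$. The twisted
coordinate ring of a $\sigma$-ample bundle on a proper scheme over a noetherian
ring is noetherian \cite[Theorem~1.1]{Keeler}. So $\CC$ is noetherian over each
affine open subset, and in particular finitely presented.

\subsection{The main theorems}

\begin{thm}[Stable reduction]\label{reduction}
Let $A$ be an elliptic algebra over the function field of a smooth curve $T$,
which is not a cone. After a finite base change, there is a unique family
$\A\subset A$ over $T$, with generic fibre $A$, such that
\begin{items}
\item the map $A\to A/gA$ makes $\A$ an extension of the standard family $\CC$,
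\item no fibre of $\A$ is a cone.
\end{items}
This family commutes with further finite base change, and all its fibres are
noetherian.
\end{thm}

If $A$ is a cone, we use the family $\CC[g]$ instead.

For $T$ projective, let $h(T)=\langle P,P\rangle$ be the N\'eron--Tate height
pairing of $P$ with itself, normalized as in (\ref{height}) below.

\begin{thm}[Degree formula]\label{degree}
Let $\A$ be any family over a smooth projective curve $T$, whose generic fibre
is an elliptic algebra of type $(d,e)$. Then
$$\deg\A_q=\frac{d^2}{240\,e}\,h(T)\,\big(2q^5+5e\,q^4\big)+O(q^3)\,.$$
\end{thm}

Now let $A$ be an elliptic algebra over the function field of a variety $S$.
Its {\bf variation} is the dimension of the image of $S$ in the coarse moduli
space of pairs $(E,P)$. It is 0, 1 or~2.

\begin{thm}[Compactification]\label{complete}
For an elliptic algebra $A$ over the function field $K$ of a variety, the
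following are equivalent:
\begin{items}
\item after a finite extension of $K$, the algebra $A$ is the generic fibre of
a family over a complete variety,
\item the same holds with a family all of whose fibres are noetherian,
\item the variation of $A$ is at most~$1$.
\end{items}
\end{thm}

\subsubsection{Method of proof}

The existence statements rest on the following two propositions.

\begin{prop}\label{noder}
A closed fibre of a standard family has no non-zero derivation of negative
degree.
\end{prop}

\begin{prop}\label{models}
Let $\CC$ be a standard family over $T$, and $S\to T$ a dominant morphism from
a normal variety. Let $A$ be an extension of $\CC\otimes\cc(S)$ which is not a
cone. Then there is at most one extension $\A\subset A$ of $\CC_S$, with generic
fibre $A$, none of whose fibres is a cone. Such an extension exists after a
proper, surjective, generically finite base change $S'\to S$, with $S'$ normal.
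\end{prop}

They are proved in the next two subsections. Theorem~\ref{reduction} reduces
Theorem~\ref{degree} to an intersection number on $X$, which we estimate in
Section~\ref{estimates}. The remaining implication of Theorem~\ref{complete}
follows because degrees of line bundles are numerical invariants of curves,
whereas the height is not.

\subsection{Derivations of negative degree}

We prove Proposition~\ref{noder}. The fibre is $C=B(Y,\sigma,L)$, where $Y$ is
a fibre of $\overline X$. The degree of $L_n$ on every component of $Y$ tends to
infinity. So for large $n$ the bundle $L_n$ is very ample, and we can prescribe
the jets of a section, to any fixed order, at any fixed finite set of points.

Let $F$ be the ring of rational functions on $Y$, a product of fields. A generic
trivialization of $L$ gives an embedding
$$C=\bigoplus_{n\geq0}\Gamma(Y,L_n)\,t^n\subset F[t,t^{-1};\sigma]\,.$$
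We define $L_n\subset F$ for all $n\in\zz$ by the rule
$L_{m+n}=L_mL_n^{\sigma^m}$. Every element of $F[t,t^{-1};\sigma]$ has the form
$ab^{-1}$, with $a,b\in C$ and $b$ homogeneous. So this ring is a ring of
fractions of $C$, and derivations of $C$ extend to it.

Let $\partial$ be a derivation of degree $-j<0$, and put $\tau=\sigma^{-j}$.
For $a\in F$ write $\partial a=\xi(a)\,t^{-j}$. Then
\begin{equation}\label{leibniz}
\xi(ab)=\xi(a)\,b^\tau+a\,\xi(b)\,.
\end{equation}
As $\tau$ is a translation, it is either the identity or has no smooth fixed
point. Note also that if $\tau$ preserves every component of $Y$, then $L_{-j}$
has negative degree on every component. This is because the degrees of $L_{jm}$
are then $-m$ times those of $L_{-j}$.

\subsubsection{Case: $\tau$ is the identity}

Here $\xi$ is a derivation of $F$, and $\partial(at^n)=(\nabla a)\,t^{n-j}$,
where $\nabla=\xi+h_n$ for some $h_n\in F$. For $a,b\in\Gamma(L_n)$ we have
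$$\xi(a/b)=\frac{b\,\nabla a-a\,\nabla b}{b^2}\,.$$
If $n$ is large, the quotients $a/b$ generate the coordinate ring of the open set
$b\neq0$. Hence $\xi$ is a derivation $\OO_Y\to L_{-j}$.

A derivation of a node vanishes at the origin of both branches. On the
normalization of each component of $Y$, the sheaf of vector fields vanishing over
the nodes is trivial. Since $L_{-j}$ has negative degree there, $\xi=0$. Then
$h_n=\nabla b/b$ is a global section of $L_{-j}$, so $h_n=0$ for all large $n$.
Thus $\partial=0$.

\subsubsection{Case: $\tau$ is not the identity}

Choose $b\in F$ such that $b^\tau-b$ is invertible. Comparing $\xi(ab)$ with
$\xi(ba)$ in (\ref{leibniz}) gives $\xi(a)=u\,(a^\tau-a)$, for some $u\in F$.
So $\partial-[ut^{-j},\,\cdot\,]$ vanishes on $F$. Applying it to the relation
$ta=a^\sigma t$ shows that it also vanishes on $t$. Therefore
\begin{equation}\label{inner}
u\,a^\tau-a\,u^{\sigma^n}\in\Gamma(L_{n-j})\qquad
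\text{for all $a\in\Gamma(L_n)$}\,.
\end{equation}
We regard $u$ as a rational section of $L_{-j}$, and $u^{\sigma^n}$ as a
rational section of $L_{-j}^{\sigma^n}$. Their pole orders are bounded
independently of $n$. We take $n$ large, and prove that $u=0$.

Let $p\in Y$ with $\tau p\neq p$. Choose $a$ which generates $L_n$ at $\tau p$
and vanishes to high order at $p$. Then (\ref{inner}) shows that $u$ is regular
at $p$. If $\tau$ has no fixed point, we conclude that
$u\in\Gamma(Y,L_{-j})=0$.

Otherwise $\tau$ fixes a node. Being a rotation, it then preserves all
components and all branches at the nodes. On a branch it acts by $z\mapsto sz$,
with $s\neq1$. In local trivializations at the node, the left side of
(\ref{inner}) takes the form
$$\phi(z)\,a(sz)-\psi(z)\,a(z)\,,$$
where $\phi$ has the same order as $u$.

Suppose that $u$ has a pole on this branch. Let $k\geq1$ be the larger of the
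pole orders of $\phi$ and $\psi$, and let $(\lambda,\mu)\neq(0,0)$ be their
coefficients of $z^{-k}$. Taking $a$ of order $k-1$ on the branch, we get
$\lambda s^{k-1}=\mu$. Next take $a$ of order $k$ on this branch, and of high
order on the other one. The section (\ref{inner}) vanishes at the node along the
other branch, hence also along this one. So $\lambda s^k=\mu$. As $s\neq1$, we
get $\lambda=\mu=0$, a contradiction.

Thus $u$ is regular on the normalization of $Y$, where $L_{-j}$ has negative
degree on each component. So $u=0$, and Proposition~\ref{noder} is proved. \qed

\subsection{Normal forms}\label{normal}

Let $\spec\Lambda\subset T$ be an affine open subset, and let $C$ be the
restriction of $\CC$ to it. Choose $D$ such that $C$ has generators and
relations in degrees at most $D$. For $k\geq1$ consider the Hochschild
differential
$$\delta_k\phi(a,b)=a\,\phi(b)-\phi(ab)+\phi(a)\,b\,.$$
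It takes linear maps $C_{\leq D}\to C$ of degree $-ke$ to linear maps
$(C\otimes C)_{\leq D}\to C$ of degree $-ke$. Both kinds of maps form finite
projective $\Lambda$-modules, which vanish if $ke>D$.

At a closed point, an element of the kernel of $\delta_k$ extends to a
derivation of the fibre, by the choice of $D$. So Proposition~\ref{noder} shows
that $\delta_k$ is injective on all closed fibres. It is therefore a split
injection. Choose a complement $N_k$ to its image. We cover $T$ by finitely many
open sets $\spec\Lambda$ on which the $N_k$ are free, and fix bases.

Let $R$ be a $\Lambda$-algebra and $\A$ an extension of $C_R$. A graded linear
section $s:(C_R)_{\leq D}\to\A$ determines maps $\mu_k$ by
$$s(a)\,s(b)=s(ab)+\sum_{k\geq1}g^k\,s\big(\mu_k(a,b)\big)\,.$$
If we replace $s$ by a section congruent to $s+g^ks\phi$ modulo $g^{k+1}$, then
$\mu_1,\ldots,\mu_{k-1}$ are unchanged, and $\mu_k$ changes by $\delta_k\phi$.
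Hence there is a unique section with $\mu_k\in N_k\otimes R$ for all $k$. We
call it the {\bf normal section}, and we write $\mu_{k\nu}\in R$ for the
coordinates of the $\mu_k$. It has the following properties.
\begin{items}
\item It commutes with base change.
\item Replacing $g$ by $cg$, for a unit $c$, leaves $s$ unchanged and replaces
$\mu_{k\nu}$ by $c^{-k}\mu_{k\nu}$.
\item Over a field, $\A$ is a cone if and only if all $\mu_{k\nu}$ vanish.
\end{items}
For (iii), note that a section of algebras is normal. Conversely, a section
which is multiplicative in degrees at most $D$ extends to a section of algebras.

\paragraph{Proof of Proposition~\ref{models}.}
Fix one of the sets $\spec\Lambda$. Let $s$ be the normal section of $A$, and
$\mu_{k\nu}\in\cc(S)$ its coordinates. They are not all zero. Let
$\spec R\subset S$ be an open set lying over $\spec\Lambda$.

Suppose that $\A\subset A$ is an extension of $C_R$ with generic fibre $A$. Its
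central element is $cg$, for some $c\in\cc(S)$, and its normal section must be
$s$. So $\A$ is generated by $cg$ and $s(C_{\leq D})$, and the functions
$c^{-k}\mu_{k\nu}$ lie in $R$. If no fibre is a cone, these functions have no
common zero. Then
$$\ord_Zc=\min_{k,\nu}\tfrac1k\ord_Z\mu_{k\nu}$$
for each prime divisor $Z$ of $\spec R$. As $R$ is normal, this determines $c$
up to a unit, which proves uniqueness.

Conversely, suppose that for some $c$ the functions $c^{-k}\mu_{k\nu}$ lie in $R$
and have no common zero. Then Lemma~\ref{integral} applies to the algebra
generated by $cg$ and $s(C_{\leq D})$. It is an extension of $C_R$, and no fibre
is a cone.

Now adjoin to $\cc(S)$ a $k$-th root of each $\mu_{k\nu}$, for each of the
finitely many sets $\spec\Lambda$. Let $S'$ be a normal model of this field,
proper over $S$, on which the rational maps to projective space with coordinates
$(\mu_{k\nu}^{1/k})_{k,\nu}$ are morphisms. Near any point of $S'$, one of these
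roots divides the others, and we take it as $c$. The resulting local extensions
glue, by uniqueness. \qed

\paragraph{Proof of Theorem~\ref{reduction}.}
Apply Proposition~\ref{models} with $S=T$, and recall that $\CC$ commutes with
finite base change. Compatibility of $\A$ with base change follows from
uniqueness. A connected graded algebra is noetherian if its quotient by a
central element of positive degree is \cite[Lemma~8.2]{ATV}. So the fibres are
noetherian. \qed

\paragraph{Proof of Theorem~\ref{complete}, (iii)$\Rightarrow$(ii)$\Rightarrow$(i).}
We may assume that $K\neq\cc$. After a finite extension and a translation,
$L\cong\OO_E(dO)$, and $(E,P)$ is defined over the function field
$\cc(T)\subset K$ of a smooth projective curve. After a further finite extension,
there is a standard family $\CC$ over $T$. Choose a normal projective model $S$
of $K$ which maps to $T$. If $A$ is a cone, take $\CC_S[g]$. Otherwise apply
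Proposition~\ref{models}. The fibres are noetherian as above. That (ii) implies
(i) is trivial. \qed

\section{Estimates}\label{estimates}

Here we prove Theorem~\ref{degree}, and complete the proof of
Theorem~\ref{complete}.

\subsection{Heights}

Let $X\to T$ be a semi-stable minimal elliptic surface over a projective curve.
Let $D$ be a divisor on $X$, which is equivalent to $Q-O$ on the generic fibre.
There is a vertical $\qq$-divisor $\Phi$ such that $D+\Phi$ is orthogonal to all
fibre components, and
\begin{equation}\label{height}
\langle Q,Q\rangle=-(D+\Phi)^2\,.
\end{equation}
This is a quadratic form in $Q$. Under a finite cover of $T$ it is multiplied by
the degree of the cover, which defines it without the assumption of
semi-stability. Explicitly \cite[Theorem~8.6]{Shioda},
\begin{equation}\label{shioda}
\langle Q,Q\rangle=2\deg\lambda+2\,Q\cdot O-\sum_t\frac{i_t(n_t-i_t)}{n_t}\,.
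\end{equation}
Here $\lambda$ is the Hodge bundle, the singular fibre over $t$ is an $n_t$-gon,
and $Q$ meets its component number $i_t$, with $0\leq i_t<n_t$.

\subsection{The main degree estimate}

\begin{lem}\label{compare}
Let $\A$ and $\A'$ be families over a smooth projective curve, with the same
generic fibre $A$. Then $\deg\A_q-\deg\A'_q=O(q\dim A_q)$.
\end{lem}
\begin{proof}
There is an effective divisor $Z$ such that $\A_n\subset\A'_n(nZ)$ and
$\A'_n\subset\A_n(nZ)$ in the finitely many degrees which contain generators.
These inclusions then hold for all $n$.
\end{proof}

\begin{lem}\label{degC}
For a standard family over a projective curve, with $h=h(T)$, we have
$$\deg\CC_n=\frac{d^2h}{24}\,n^4+O(n^2)\,.$$
\end{lem}
\begin{proof}
The canonical bundle of $X$ is pulled back from $T$, and $R^1f_\ast\LL_n=0$ for
$n>0$. So the Riemann--Roch theorem gives
$$\deg\CC_n=\tfrac12\,\LL_n\cdot\LL_n+O(n)\,.$$
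Put $D_m=(\sigma^m)^\ast\LL-\LL$. On the generic fibre, this class corresponds to
the point $-dmP$. Its degrees on the fibre components are periodic in $m$. So we
can choose the correction $\Phi_m$ in (\ref{height}) to be periodic as well, and
$$D_m^2=(D_m+\Phi_m)^2+\Phi_m^2=-d^2m^2h+O(1)\,.$$
Since $\sigma$ preserves intersection numbers,
$$(\sigma^a)^\ast\LL\cdot(\sigma^b)^\ast\LL=\LL\cdot\LL-\tfrac12D_{a-b}^2\,.$$
Summing over $0\leq a,b<n$, we obtain
$$\LL_n\cdot\LL_n=\frac{d^2h}2\sum_{a,b}(a-b)^2+O(n^2)
=\frac{d^2h}{12}\,n^4+O(n^2)\,.\qedhere$$
\end{proof}

\paragraph{Proof of Theorem~\ref{degree}.}
We may pass to a finite cover of $T$, because $\deg\A_q$ and $h(T)$ are both
multiplied by its degree. Since $\dim A_q=O(q^2)$, Lemma~\ref{compare} allows us
to replace $\A$ by any family with the same generic fibre. By
Theorem~\ref{reduction}, or by taking $\CC[g]$ in the case of a cone, we may
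assume that $\A$ is an extension of $\CC$.

Let $G\subset\A_e$ be the line bundle spanned by the local central elements. Then
$\A_q$ is filtered with quotients $G^{\otimes k}\otimes\CC_{q-ke}$, for
$0\leq ke\leq q$. The factors $G^{\otimes k}$ contribute $O(q^3)$ to the degree.
By Lemma~\ref{degC},
$$\deg\A_q=\frac{d^2h}{24}\sum_k(q-ke)^4+O(q^3)
=\frac{d^2h}{24}\Big(\frac{q^5}{5e}+\frac{q^4}2\Big)+O(q^3)\,.$$
This is the stated formula. \qed

\subsection{The height jump}

The following is an instance of height jumping \cite{Hain}, \cite{BKK},
\cite{BHJ}. We include a proof of the form we need.

\begin{prop}\label{jump}
Let $S$ be a complete variety. Let $(E,P)$ be an elliptic curve with a section
over a dense open set $U\subset S$, of variation~$2$. Then there is no sequence
of $\qq$-line bundles $H_i$ on $S$ such that $\deg_TH_i\to h(T)$ for all smooth
projective curves $T\to S$ meeting~$U$.
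\end{prop}
\begin{proof}
We may replace $S$ by any complete variety which maps to it, meets $U$, and still
has variation~2. So we may assume that $S$ is a smooth projective surface with a
surjective morphism to the stack $\MM$ of stable 2-pointed curves of genus one.
We may also assume that the preimage $\Delta$ of the boundary has simple normal
crossings.

Let $b\in\MM$ be the 2-gon with one marked point on each component. Let $u,v$ be
the smoothing parameters of its nodes. They are coordinates on an \'etale chart
$W$ at $b$. Let $\delta\subset\MM$ be the divisor where $P$ meets $O$, and put
$$\varphi(\alpha,\beta)=\frac{\alpha\beta}{\alpha+\beta}\,.$$
In (\ref{shioda}) we have $i_t\neq0$ exactly when $t$ maps to $b$. In that case
$\{i_t,n_t-i_t\}=\{\ord_tu,\ord_tv\}$. So for a curve not contained in $\Delta$,
$$h(T)=\deg_T(2\lambda+2\delta)-\sum_{t\mapsto b}\varphi(\ord_tu,\ord_tv)\,.$$

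Near a point of $S$ over $b$, the functions $u$ and $v$ are units times monomials
in local equations for the branches of $\Delta$. Let
$$H=2\lambda+2\delta-\sum_Z\varphi(\ord_Zu,\ord_Zv)\,Z\,,$$
where $Z$ runs over the components of $\Delta$ which map to $b$. If $T$ avoids the
crossings of $\Delta$, then $h(T)=H\cdot T$.

We claim that there is a crossing $s$ over $b$ at which the vectors
$(\alpha,\beta)$ and $(\alpha',\beta')$ of orders of $(u,v)$ along the two
branches are linearly independent. Consider the monomial valuation on $W$ which
gives $u$ and $v$ the values $1$ and $\sqrt2$. It extends to a component of
$S\times_{\MM}W$, and has a centre there, by properness. No non-trivial Laurent
monomial in $u,v$ is a unit at this centre. This proves the claim.

In a sufficiently ample linear system, let $T_1$ be a general member, and $T_0$ a
general member through $s$. Then $h(T_1)=H\cdot T_1$. The curve $T_0$ is
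transversal to both branches at $s$, and avoids the other crossings. Therefore
\begin{align*}
h(T_1)-h(T_0)
&=\varphi(\alpha+\alpha',\beta+\beta')-\varphi(\alpha,\beta)
-\varphi(\alpha',\beta')\\
&=\frac{(\alpha\beta'-\alpha'\beta)^2}
{(\alpha+\beta)(\alpha'+\beta')(\alpha+\beta+\alpha'+\beta')}>0\,.
\end{align*}
But every $H_i$ has the same degree on $T_0$ and on $T_1$.
\end{proof}

\paragraph{Proof of Theorem~\ref{complete}, (i)$\Rightarrow$(iii).}
Let $\A$ be a family over a complete variety $S$, with generic fibre $A$. Spread
out $(E,\sigma,L)$ over an affine open set $U\subset S$. Its twisted coordinate
ring is finitely presented, as in Section~\ref{standard}. By
Lemma~\ref{integral}, after shrinking $U$, this ring has an extension with
generic fibre $A$. Two families with the same generic fibre agree over a dense
open set, because they are finitely generated. So we may assume that this
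extension is $\A|_U$.

Theorem~\ref{degree} now applies to every curve meeting $U$. It shows that the
degrees of the $\qq$-line bundles
$$H_q=\frac{120\,e}{d^2q^5}\,\det\A_q$$
converge to the height. By Proposition~\ref{jump}, the variation is not~2. \qed

\section{Moduli of Sklyanin algebras}

\subsection{Flat families}

Let $V$ have basis $x,y,z$. The Sklyanin algebra with parameter
$(a:b:c)\in\pp^2$ is the quotient of the tensor algebra of $V$ by the relations
$$ayz+bzy+cx^2\,,\qquad azx+bxz+cy^2\,,\qquad axy+byx+cz^2\,.$$
We recall some facts from \cite{ATV}. Let $\DD$ be the set of 12 vertices of the
four triangles in the Hesse pencil. Over $U=\pp^2-\DD$, the Sklyanin algebras
are regular, and form a family with Hilbert series $(1-t)^{-3}$. Over a dense
open subset they are elliptic of type $(3,3)$, with curve
$$E:\quad abc\,(x^3+y^3+z^3)=(a^3+b^3+c^3)\,xyz\,,$$
origin $O=(1:-1:0)$, and $P=\pm(a:b:c)$. The variation is~2.
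Theorem~\ref{degree} reads
\begin{equation}\label{skl}
\deg\A_q=\frac{h(T)}{80}\,\big(2q^5+15q^4\big)+O(q^3)\,.
\end{equation}

\begin{cor}\label{smith}
Let $S$ be a complete variety containing a dense open subset of $U$. The
Sklyanin algebras do not extend to a graded algebra over $S$ whose pieces are
vector bundles and whose fibres are finitely generated. The same holds for their
polynomial extensions in $r$ variables, which are regular algebras with Hilbert
series $(1-t)^{-r-3}$.
\end{cor}
\begin{proof}
Suppose that $\A$ is such an algebra. A curve which meets the given open subset
has only finitely many points outside it. So the pullback of $\A$ to the curve is
generated in bounded degrees, by Nakayama's lemma. For $r=0$, formula
(\ref{skl}) contradicts Proposition~\ref{jump}.

For $r>0$, we use Lemma~\ref{compare} to compare with the polynomial extension
of a family of Sklyanin algebras. Summing (\ref{skl}) $r$ times gives
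$$\deg\A_q=\frac{3\,h(T)}{(r+5)!}\,q^{r+5}+O(q^{r+4})\,,$$
and we get the same contradiction.
\end{proof}

\subsection{The compactifications from invariant theory}

For $q\geq3$, let $\Gamma_q$ be the Grassmannian of quotients of $V^{\otimes q}$
of dimension $\binom{q+2}2$. The Hilbert--Mumford criterion for the action of
$SL(V)$ on $\Gamma_q$ is the $q$-stability of \cite{BN} and \cite{BH}. Let
$Y_q\subset\Gamma_q$ be the closure of the image of $U$.

Every point of $Y_q$ is fixed by the Heisenberg group of order 27, which acts
irreducibly on $V$. By Kempf's theorem \cite{Kempf}, the stabilizer of an unstable
point lies in a proper parabolic subgroup. So all points of $Y_q$ are
semi-stable. Let $M_q$ be the image of $Y_q$ in $\Gamma_q/\!\!/SL(V)$. The
morphism $Y_q\to M_q$ is finite, because an ample bundle pulls back to a power of
the Pl\"ucker bundle.

By \cite{BH}, the stable Sklyanin algebras are $q$-stable for all $q\geq3$, and
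their coarse moduli space $M$ is the quotient of an open set $U^s\subset U$ by a
finite group. These algebras are domains, so their quadratic relations are
determined by their relations of degree $q$. Hence $M\to M_q$ is injective, and
$M$ is a dense open subset of the normalization $\widetilde M_q$.

The Pl\"ucker coordinates of $U\to\Gamma_q$ are forms of some degree $d_q$, with
no common zero outside $\DD$. For $\alpha,\beta>0$, let $\nu_q(\alpha,\beta)$ be
their minimal weighted order at $(1:0:0)$, where $b$ has weight $\alpha$ and $c$
has weight~$\beta$.

\begin{thm}\label{boundary}
\mbox{}
\begin{items}
\item Let $\overline M$ be any complete variety birational to $M$. The
birational map $\overline M\dashrightarrow M_q$ is a morphism for only finitely
many $q$.
\item For positive integers $\alpha,\beta$, we have
$$\nu_q(\alpha,\beta)=\frac{2q^5+15q^4}{240}\cdot
\frac{\alpha\beta}{\alpha+\beta}+O(q^3)\,.$$
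\item The number of irreducible curves in $\widetilde M_q-M$ tends to infinity
with~$q$.
\end{items}
\end{thm}
\begin{proof}
For a smooth projective curve $T\to\pp^2$ meeting $U$, let $\A$ be the subalgebra
of the generic fibre generated by $V\otimes\OO_T$. It is a family, and $\deg\A_q$
is the degree of $T\to\Gamma_q$.

{\bf (i)} Choose a complete variety $S$, birational to $U$, which maps to
$\overline M$. The Pl\"ucker bundle descends to a $\qq$-line bundle on $M_q$. If
$\overline M$ maps to $M_q$, we can pull this bundle back to $S$, and its degree
on a curve is $\deg\A_q$. If this happens for infinitely many $q$, then
(\ref{skl}) contradicts Proposition~\ref{jump}.

{\bf (ii)} Fix $N>\alpha+\beta$. Let $T_1:\pp^1\to\pp^2$ be a general map of
degree $N$. Let $T_0$ be very general among the maps of degree $N$ for which $b$
and $c$ vanish at $t=0$ to orders $\alpha$ and $\beta$. Both curves avoid the base
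points of the Hesse pencil. They also avoid $\DD$, except for $T_0$ at $t=0$. So
$\deg\A_q$ equals $Nd_q$ on $T_1$, and $Nd_q-\nu_q(\alpha,\beta)$ on $T_0$. By
(\ref{skl}), it suffices to prove that
\begin{equation}\label{drop}
h(T_1)-h(T_0)=\frac{\alpha\beta}{3(\alpha+\beta)}\,.
\end{equation}

We use (\ref{shioda}), with $P=(a:b:c)$. Both curves have degree $3N$ over the
parameter line of the pencil, so their Hodge degrees agree. On both,
$P\cdot O=0$. The singular fibres occur where the curve meets one of the 12 sides
of the triangles. An intersection of multiplicity $m$ away from the vertices gives
a $3m$-gon. It contributes $0$ to the sum in (\ref{shioda}) if the side contains
$O$, and $2m/3$ otherwise.

At $t=0$, the curve $T_0$ meets the side $b=0$ with multiplicity $\alpha$. It meets
the side $c=0$, which contains $O$, with multiplicity $\beta$. Put
$n=\alpha+\beta$. Near the vertex $(1:0:0)$, the total space has the equation
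$yz=t^n\cdot(\text{unit})$, and the fibre of the minimal model is a $3n$-gon.
Along $P$, the coordinate $y$ has order $\alpha$. So $P$ meets the component at
distance $\alpha$ from the one containing $O$. The contribution is
$$\frac{\alpha(3n-\alpha)}{3n}=\frac{2\alpha}3+\frac{\alpha\beta}{3n}\,.$$
Each curve meets each side with total multiplicity $N$, so (\ref{drop}) follows.

{\bf (iii)} The function $\nu_q$ is homogeneous, concave and piecewise linear. By
(ii), the limit of $\nu_q(\alpha,1-\alpha)/q^5$, for rational $\alpha$, is
strictly concave. So every subinterval of $(0,1)$ contains a break point of
$\nu_q$ for all large $q$. Hence the number of break points tends to infinity.

Let $(\alpha,\beta)$ be a primitive integer vector in the direction of a break.
Let $Z$ be the corresponding divisor on a smooth toric blow-up of $\pp^2$, and
consider the Pl\"ucker coordinates of minimal weighted order. If their initial
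forms are not all proportional, then $Z$ maps onto a curve in $Y_q$. Otherwise
they are multiples of one form. As $\nu_q$ has a break, this form is not a
monomial, so it vanishes at a point of the open torus orbit of $Z$. This is a
point of indeterminacy of the map to $Y_q$, and some divisor over it maps onto a
curve in $Y_q$.

In both cases we have found a divisorial valuation, centred at $(1:0:0)$, with
$\ord b:\ord c=\alpha:\beta$, whose centre on $M_q$ is a curve. It defines a curve
in $\widetilde M_q$. This curve does not meet $M$, because $U^s\to M$ is finite.
Different breaks give different valuations, and at most $[\cc(U):\cc(M)]$ of them
define the same curve.
\end{proof}

\begin{rmk}
The computation in (ii) also describes the canonical limit of
Theorem~\ref{reduction} along $T_0$. Its polygon, the fibre of $\overline X$, has
$3(\alpha+\beta)/\gcd(\alpha,\beta)$ sides. For $\alpha=\beta$ it is a hexagon,
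in agreement with the six lines of point modules found by De Laet \cite{DL}.
\end{rmk}

\begin{rmk}
The closure of $U$ in the infinite product $\prod_{q\geq2}\Gamma_q$ is an inverse
limit of projective surfaces. It carries a flat family of algebras generated in
degree~1, each of which is semi-stable in all degrees, by the argument given
above for $Y_q$. So a compactification independent of $q$ does exist, but by
Corollary~\ref{smith} it is not of finite type.
\end{rmk}

\end{document}
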